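\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\gH}{\mathfrak H}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\newcommand{\wh}{\widehat}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\M}{\mathrm{M}}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\End}{End}
\newcommand{\scal}[2]{\langle#1,#2\rangle}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
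\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Linearizing Coordinates at CM Points\\ and Mori's Interpolation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mori's theorem on the $p$-adic interpolation of square
roots of twisted central values of the base change of a newform to an imaginary
quadratic field. At an ordinary CM point, the complex disc coordinate and the
logarithm of the Serre--Tate parameter linearize the same Hecke translation, so
they are proportional. This produces the measure without any $p$-adic
differential operator. The squares of its moments are then computed from a
single theta kernel, without quoting the formulas of Waldspurger, Shimizu or
Watson. Modular and Shimura curves of any level are treated together, and all
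local factors are explicit. We also correct some constants in the original
statement and its assertion on the support of the measure.

\medskip\noindent
2020 Mathematics Subject Classification 11F67, 11F27, 11G18
\end{abstract}

\section*{Introduction}

Let $f$ be a newform of weight $2\kappa$ on a modular or Shimura curve, let
$\pi$ be the corresponding representation of $\GL_2$, and let $p$ be a good
prime that splits in an imaginary quadratic field $K$. Mori
\cite[theorem 4.21]{Mori} used the expansions of $f$ at the CM points of type $K$
to interpolate $p$-adically the square roots of the values
$L(\pi_K\otimes\xi_r,\frac12)$, where $\xi_r$ is the unitary twist of a Hecke
character $\chi\xi^r$. The link between the two sides is the finite sum
\[
 S_r=\sum_{s\in\Pic(\cO)}\phi_r(s)\,\xi_r(s),
\]
in which $\cO$ is an order of $K$ and $\phi_r$ is the adelic lift of the $r$-th
Maass derivative of $f$. One has to show that $S_r$ is, up to periods, the
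$r$-th moment of a measure, and that $S_r^2$ is essentially the central value.

For the first step Mori follows Katz \cite{Katz78,Katz81}. He builds complex and
$p$-adic differential operators out of the Gauss--Manin connection, the
Kodaira--Spencer map and two splittings of the Hodge filtration, computes each
in coordinates, and compares them at CM points. For the second step he combines
the seesaw method of \cite{Wal,HK} with the explicit Shimizu correspondence
\cite{Shimizu,Wat}, the local integrals of \cite{Pra}, and a computation with
derivatives of archimedean Schwartz functions. Related and more general
interpolation theorems are proved in \cite{BDP,Bra,Bro,Hsieh,LZZ}, and explicit
period formulas in \cite{CST,Hida}. As far as we know, all these constructions
rest on Katz's comparison or an analogue of it, and they either quote
Waldspurger's formula or derive it with test functions chosen place by place.
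A recent summary of this approach is in \cite[\S1.2]{IP}.

Our first step replaces the differential operators by one observation. The
elements of $K^\times$ prime to $p$ act on the formal neighborhood of a CM point
$x$, represented by $\tau$ in the upper half-plane. Both
$(z-\tau)/(z-\bar\tau)$ and the logarithm of the Serre--Tate parameter $q$ are
eigenvectors for this action. A linearizing coordinate is unique up to a
scalar, hence
\[
 \log\frac{q}{q(x)}=\text{constant}\cdot\frac{z-\tau}{z-\bar\tau}
\]
(proposition \ref{pro:linear}). The Maass derivatives of $f$ are its Taylor
coefficients in the right hand coordinate, and its Taylor coefficients in the
left hand coordinate are the moments of a measure.

In the second step we differentiate the newform and leave the theta kernel
alone. A count of lines modulo $\ell$ and multiplicity one identify the theta
lift up to a scalar, and letting $z\to i\infty$ shows that the scalar is $2$
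(proposition \ref{pro:lift}). We never split the Eichler order along
$K\oplus K^\perp$, so the primes dividing the discriminant of $\cO$ need no
separate treatment. The local input is one Gauss sum and one Gamma integral.

We quote the standard theory of Shimura curves, Serre--Tate theory, the
Jacquet--Langlands correspondence with multiplicity one, the transformation law
of theta series, and the Siegel--Weil formula for binary forms. Mori's proof
needs all of these too. No result of \cite{Mori}, and no formula relating
periods to $L$-values, is used.

Several ingredients are borrowed. Uniqueness of linearization goes back to
Koenigs \cite{Koe}, the complex Taylor expansion is in \cite[\S5.1]{Zag}, and
the action of Hecke correspondences on Serre--Tate parameters is well known, see
e.g.\ \cite{GK}. We have not found the proof of proposition \ref{pro:linear} in
the literature. It is a non-linear relative of Katz's remark that complex
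multiplication induces both splittings of de Rham cohomology. The outline of
section \ref{se:L} is Waldspurger's. Identities like proposition \ref{pro:lift}
are due to Shimizu and Watson, with a version for Maass derivatives in
\cite{Nel}, and lemma \ref{lem:hecke} is Eichler's commutation relation.
Unfolding a theta series against a Siegel--Weil Eisenstein series is done in
\cite{BY,YZZ}, and discarding the terms of lower level is a device of
\cite[Ch.~IV]{GZ}.

The main result is theorem \ref{thm:main}. It holds under Mori's hypotheses,
for every CM point of the given conductor and with no condition on the values
of $\xi$. His printed statement needs corrections, which are listed in remarks
\ref{rem:constants} and \ref{rem:support}. One of them is substantial: the
measure lives on the ring of integers of the $p$-adic field of values of $\xi$,
and an example shows that it need not live on $\Z_p$ when that field is totally
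ramified. Whenever Mori's measure on $\Z_p$ exists, it is the one constructed
here.

\paragraph{Notations and Conventions.}
The following data are fixed throughout.
\begin{itemize}
\item $N=\Delta N_o$ with $(\Delta,N_o)=1$, where $\Delta$ is square-free and
 has an even number of prime factors.
\item $\pi$ is a cuspidal representation of $\GL_2(\A)$ of conductor $N$ and
 trivial central character, discrete series of weight $k=2\kappa$ at infinity
 and special at the primes dividing $\Delta$. Its normalized newform is
 $F=\sum\lambda(n)n^{(k-1)/2}\ee(nz)$, where $\ee(z)=e^{2\pi iz}$. The
 $\lambda(n)$ are real.
\item $K\subset\C$ is an imaginary quadratic field, with character $\eta$, in
 which the primes dividing $\Delta$ are inert and those dividing $N_o$ split.
 $\cO$ is its order of conductor $c$, with $(c,N)=1$ and $\cO^\times=\{\pm1\}$.
 The order of $\Pic(\cO)=K_\A^\times/K^\times\C^\times\wh\cO^\times$ is $h_c$.
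\item $p\nmid N$ is an odd prime split in $K$. It may divide $c$. We identify
 $\C$ with $\C_p$ by a field isomorphism.
\item $\chi$ and $\xi$ are characters of $K_\A^\times/K^\times\wh\cO^\times$
 with archimedean components $z^{2\kappa}$ and $z^2$. In \cite{Mori} these are
 said to have weights $(-2\kappa,0)$ and $(-2,0)$.
\end{itemize}
For $r\ge0$ we put $m=k+2r$ and $\xi_r=\chi\xi^r\|\cdot\|^{-\kappa-r}$, where
$\|\cdot\|$ is the idelic absolute value of $K$. The character $\xi_r$ is
unitary with archimedean component $(z/|z|)^m$. It is trivial on $\A^\times$,
so $\xi_r(\bar s)=\overline{\xi_r(s)}$.

A hat on a module denotes $\otimes\wh\Z$, and the subscripts $\infty$ and
$\mathrm f$ denote the archimedean and finite parts of an adele. $L$-functions
have no archimedean factor. For $z$ in the upper half-plane $\gH$ we write
$y=\mathrm{Im}\,z$. We let $j(\gamma,z)$ be the usual automorphy factor and
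$f|_m\gamma=\det(\gamma)^{m/2}j(\gamma,z)^{-m}f(\gamma z)$. Petersson products
are taken with respect to hyperbolic area and are linear in the first variable.
$\Gamma_\infty\ni-1$ is the upper triangular subgroup of $\SL_2(\Z)$.

\section{Forms on Shimura curves}

\subsection{CM points.}
Let $D$ be the quaternion algebra of discriminant $\Delta$, with reduced norm
$\nr$, and fix $D_\infty=\M_2(\R)$. If $\Delta=1$ we take $D=\M_2(\Q)$. Let $R$
be an Eichler order of level $N_o$ and $R^1$ its group of elements of norm $1$.
By the hypotheses on $K$ there are embeddings $K\subset D$ with $K\cap R=\cO$
\cite[lemma 4.17]{Dar}. Fix any one of them and let $\tau=t_\tau+iy_\tau\in\gH$
be the fixed point of $K^\times$. Conjugating if necessary, we assume that
$j(\alpha,\tau)=\alpha$ for $\alpha\in K^\times$. We have $D=K\oplus K^\perp$,
with $ba=\bar ab$ for $a\in K$ and $b\in K^\perp$, and $\nr$ is negative
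definite on $K^\perp$.

\begin{lem}\label{lem:local}
For every prime $\ell$ there is an invertible $u_\ell\in K_\ell^\perp$
normalizing $R_\ell$ such that
\begin{enumerate}
\item $u_\ell\in R_\ell^\times$ if $\ell\nmid N$;
\item $R_\ell=\cO_\ell\oplus\cO_\ell u_\ell$ and $u_\ell^2=\ell^n$ if
 $\ell^n\,\|\,N$ with $n\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\ell\nmid N$, then $R_\ell$ is the endomorphism ring of a lattice in
$K_\ell$ with multiplier ring $\cO_\ell$. Such a lattice is principal, so
$R_\ell\simeq\End(\cO_\ell)$ and conjugation serves as $u_\ell$. If
$\ell\mid\Delta$, the assertion is the usual description of the maximal order
\cite[II.1]{Vig}. If $\ell\mid N_o$, diagonalize $\cO_\ell=\Z_\ell\times\Z_\ell$.
Then $R_\ell=\smat{\Z_\ell}{\ell^a\Z_\ell}{\ell^b\Z_\ell}{\Z_\ell}$ with
$a+b=n$, and we take $u_\ell=\smat0{\ell^a}{\ell^b}0$.
\end{proof}

Let $d_\tau=y_\tau^{-1/2}\smat{y_\tau}{t_\tau}01$ and
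$u_\infty=d_\tau\smat0110d_\tau^{-1}\in K_\infty^\perp$. Put
$u_\A=(u_\ell)_{\ell\le\infty}$, choose $0\ne u\in K^\perp$, and let
\[
 s_\tau=u\,u_\A^{-1}\in K_\A^\times .
\]
The class of $s_\tau$ modulo $K^\times\wh\cO^\times$ depends only on $\tau$.

\subsection{Maass operators.}
The operator $\delta_k=\frac1{2\pi i}\frac\partial{\partial z}-\frac k{4\pi y}$
intertwines $|_k$ and $|_{k+2}$. By induction, its iterate
$\delta^r=\delta_{k+2r-2}\circ\dots\circ\delta_k$ is
\begin{equation}\label{eq:delta}
 \delta^r=\sum_{j=0}^r\binom rj\frac{\Gamma(k+r)}{\Gamma(k+j)}(-4\pi y)^{j-r}
 \Bigl(\frac1{2\pi i}\frac\partial{\partial z}\Bigr)^j .
\end{equation}

\begin{lem}\label{lem:taylor}
Let $w=(z-\tau)/(z-\bar\tau)$ and $U=-4\pi y_\tau w$. If $f$ is holomorphic on
$\gH$, then
\[
 f(z)\,(2\pi i\,dz)^{\kappa}=\sum_{r\ge0}\delta^rf(\tau)\frac{U^r}{r!}\,(dU)^\kappa .
\]
\end{lem}

\begin{proof}
We have $z-\tau=2iy_\tau w/(1-w)$ and $2\pi i\,dz=(1-w)^{-2}dU$. So the left
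side is $(dU)^\kappa$ times
$\sum_jf^{(j)}(\tau)(2iy_\tau w)^j(1-w)^{-k-j}/j!$. Expand by the binomial
theorem and compare with \eqref{eq:delta}.
\end{proof}

\subsection{Newforms.}
Let $G$ be the group of $g\in D_\A^\times$ with $\nr(g_\infty)>0$ and
$|\nr(g)|_\A=1$. For such $g$, the number $\nr(g_\infty)$ is rational and
generates $\nr(g_{\mathrm f})\wh\Z$. By strong approximation,
\[
 Y=D^\times\A^\times\bs D_\A^\times/\wh R^\times
  =(D^\times\cap G)\bs G/\wh R^\times=R^1\bs\SL_2(\R).
\]
We use the Haar measure on $\SL_2(\R)$ whose image under $h\mapsto h\tau$ is
twice the hyperbolic area. Since $-1\in R^1$, the quotient measure on $Y$ maps
to the hyperbolic area of $R^1\bs\gH$. A function $\phi$ on $Y$ has
\emph{weight $m$} if $\phi(gt)=t^{-m}\phi(g)$ for $t$ in the unit circle
$K_\infty^1$ of $K_\infty=\C$.

For $\ell\nmid N$ identify $R_\ell$ with $\M_2(\Z_\ell)$. Let
$h_0,\dots,h_\ell\in G$ have component $\ell^{-1/2}$ at infinity and $1$ at the
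primes other than $\ell$, and let their components at $\ell$ carry $\Z_\ell^2$
to the $\ell+1$ lattices containing it with index $\ell$. The Hecke operators on
$Y$, and on functions $A$ of weight $m$ for $\Gamma_0(N)$, are
\[
 T_\ell\phi(h)=\ell^{-1/2}\sum_{j=0}^\ell\phi(hh_j),\qquad
 T_\ell A=\ell^{-1/2}\Bigl(\sum_{j\bmod\ell}A|_m\smat1j0\ell+A|_m\smat\ell001\Bigr).
\]
They are self-adjoint.

Let $f$ be a holomorphic newform of weight $k$ for $R^1$ in the
Jacquet--Langlands transfer of $\pi$. Put $F_r=\delta^rF$, and define $\phi_r$ of
weight $m$ on $Y$ by
\[
 \phi_r(g)=y_\tau^{m/2}\,(\delta^rf|_mg)(\tau),\qquad g\in\GL_2^+(\R).
\]
Both $F_r$ and $\phi_r$ decay rapidly at the cusps and have $T_\ell$-eigenvalue
$\lambda(\ell)$. We need two standard facts.
\begin{itemize}
\item[(N1)] \cite[\S\S2.1--2.2]{Bump} We have
 $\phi_{r+1}=-\frac1{4\pi}X_\tau\phi_r$, where
 $X_\tau=\frac12d_\tau\smat1ii{-1}d_\tau^{-1}$ acts by right differentiation.
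 The operator $\delta^r$ multiplies the norm of a holomorphic cusp form of
 weight $k$ by a constant depending only on $k$ and $r$. Hence
 $\scal{F_r}{F_r}/\scal{\phi_r}{\phi_r}=\scal FF/\scal ff$.
\item[(N2)] A square integrable function of weight $m$ on $Y$ (resp.\ for
 $\Gamma_0(N)$) with $T_\ell$-eigenvalue $\lambda(\ell)$ for all $\ell\nmid N$
 is a multiple of $\phi_r$ (resp.\ of $F_r$).
\end{itemize}
On the cuspidal spectrum, (N2) is strong multiplicity one together with the
uniqueness of new vectors \cite{JL,Cas}. The rest of the spectrum does not
contribute: characters have weight $0$, and on the continuous spectrum $T_\ell$
is multiplication by non-constant analytic functions, so it has no eigenvector
there.

\section{Expansions at a CM point}

\subsection{The Serre--Tate parameter.}
Let $R_{(p)}^+$ be the group of units of positive norm in $R\otimes\Z_{(p)}$,
and let $W$ be the ring of Witt vectors of $\overline{\mathbb F}_p$. For a small
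open compact subgroup $H$ of $D^\times(\A_{\mathrm f}^p)$, let $\cX_H$ be the
moduli scheme of abelian surfaces up to prime-to-$p$ isogeny with an action of
$R\otimes\Z_{(p)}$ and a level $H$ structure. If $\Delta=1$ these surfaces are
squares of elliptic curves. We recall the following from \cite{Buz},
\cite[\S\S5--6]{Kot} and \cite[\S\S1--2]{Katz81}.
\begin{itemize}
\item[(S1)] The $\cX_H$ are smooth curves over $\Z_{(p)}$ with \'etale
 transition maps, and
 $\cX_H(\C)=R_{(p)}^+\bs\bigl(\gH\times D^\times(\A_{\mathrm f}^p)/H\bigr)$. The
 group $D^\times(\A_{\mathrm f}^p)$ acts on the tower by changing the level
 structure. On complex points this is right translation.
\item[(S2)] The point $x=[\tau,1]$ corresponds to a surface isogenous to the
 square of an elliptic curve with complex multiplication by $K$. So it is
 algebraic and $p$-integral. Its reduction $\tilde x$ is ordinary, because $p$
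 splits in $K$.
\item[(S3)] The $p$-divisible group at $\tilde x$ is $\cG^2$ with
 $\cG=\mu_{p^\infty}\times\Q_p/\Z_p$, and deforming $\tilde x$ is the same as
 deforming $\cG$. The completed local ring of $\cX_H\otimes W$ at $\tilde x$ is
 $W[[q-1]]$ for every $H$, where $q$ is the class of the universal deformation
 in $\mathrm{Ext}(\Q_p/\Z_p,\mu_{p^\infty})=\wh{\mathbb G}_m$. An automorphism
 of $\cG$ acts by $q\mapsto q^a$ for some $a\in\Z_p^\times$.
\end{itemize}
The form $f$ defines a section $f(z)(2\pi i\,dz)^\kappa$ of
$(\Omega^1)^{\otimes\kappa}$ on the tower, invariant under the prime-to-$p$ part
of $\wh R^\times$. The line that it spans is cut out by algebraic Hecke
eigenvalues. We may therefore scale $f$ so that, at some level $H$, this section
and the point $x$ are defined over the ring $\cO_{(v)}$ of $p$-adic integers in
a number field. Let $\Lambda$ be the ring of integers of a finite extension of
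$W[1/p]$ containing $\cO_{(v)}$.

Choose a generator $\omega$ of the cotangent module $x^*\Omega^1$ over
$\cO_{(v)}$, and define the \emph{periods} by
\begin{equation}\label{eq:periods}
 \omega=\Omega_\infty^2\,(2\pi i\,dz)|_\tau=\Omega_p^2\,(dq/q)|_x .
\end{equation}
Then $\Omega_p^2\in\Lambda^\times$. Only even powers of the periods will occur.

\begin{rem}
These are the periods of \cite{Mori}. There they compare an integral invariant
differential with a complex and a formal one. The Kodaira--Spencer isomorphism
takes the squares of these three differentials to $\omega$, $2\pi i\,dz$ and
$dq/q$, the last by \cite[theorem 3.7.1]{Katz81}. Our proofs use only
\eqref{eq:periods}.
\end{rem}

\subsection{Comparison of the two expansions.}
The completed local ring of $\cX_H\otimes\C$ at $x$ does not depend on $H$. Both
$U$ and $V=\log(q/q(x))$ are uniformizers of it.

\begin{pro}\label{pro:linear}
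$\Omega_p^2\,V=\Omega_\infty^2\,U$.
\end{pro}

\begin{proof}
Choose $\alpha\in\cO$ of norm prime to $p$ such that $\bar\alpha/\alpha$ is not
a root of unity. Translation by $\alpha^{-1}\in D^\times(\A_{\mathrm f}^p)$ sends
$[z,1]$ to $[z,\alpha^{-1}]=[\alpha z,1]$. It fixes $x$ and $\tilde x$, so it
induces compatible automorphisms $\alpha^*$ of the completed local rings at
these points. From $w(\alpha z)=w(z)j(\alpha,\bar\tau)/j(\alpha,\tau)$ we get
\[
 \alpha^*U=(\bar\alpha/\alpha)\,U .
\]
The translation changes only level structures. Its action on the deformations of
$\tilde x$ is therefore that of a prime-to-$p$ self-isogeny of the surface at
$\tilde x$ commuting with $R$, which is an automorphism of $\cG$. By (S3),
$\alpha^*q=q^a$ with $a\in\Z_p^\times$. As $x$ is fixed, $q(x)^a=q(x)$, and so
\[
 \alpha^*V=aV .
\]
Write $V=\sum_{n\ge1}c_nU^n$, with $c_1\ne0$. Then
$c_n(\bar\alpha/\alpha)^n=ac_n$ for all $n$. This forces $a=\bar\alpha/\alpha$
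and $c_n=0$ for $n>1$. Finally $dU=2\pi i\,dz$ at $\tau$, so
\eqref{eq:periods} gives $c_1$.
\end{proof}

\begin{thm}\label{thm:moments}
For every $\gamma\in R_{(p)}^+$ there is a $\Lambda$-valued measure $\mu_\gamma$
on $\Z_p$ such that
\[
 \Omega_p^{-m}\int_{\Z_p}\zeta^r\,d\mu_\gamma(\zeta)
 =\Omega_\infty^{-m}\,\delta^r(f|_k\gamma)(\tau)\qquad\text{for all }r\ge0 .
\]
These numbers are algebraic.
\end{thm}

\begin{proof}
The translate by $\gamma^{-1}$ of the section defined by $f$ is integral, by
(S1), and near $x$ it equals $(f|_k\gamma)(2\pi i\,dz)^\kappa$. So its expansion
at $x$ is $B(q/q(x)-1)\,(dq/q)^\kappa$ with $B\in\Lambda[[T]]$. Let $\mu_\gamma$
be the measure with $\int(1+T)^\zeta d\mu_\gamma=B(T)$. The expansion becomes
\[
 \sum_{r\ge0}\Bigl(\int\zeta^rd\mu_\gamma\Bigr)\frac{V^r}{r!}\,(dV)^\kappa ,
\]
and the formula follows from lemma \ref{lem:taylor} and proposition
\ref{pro:linear}. Its two sides are the Taylor coefficients of an algebraic
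section in the parameter $\Omega_\infty^2U$. This parameter is the only
eigenvector of $\alpha^*$ with differential $\omega$ at $x$, so it is fixed by
$\mathrm{Aut}(\C/\overline\Q)$.
\end{proof}

\section{Theta kernels and central values}\label{se:L}

\subsection{Theta series.}
For $a\in K_\infty=\C$ and $b\in K_\infty^\perp$ put
\[
 \Phi_z(a+b)=a^m\,\ee\bigl(\nr(a)z+\nr(b)\bar z\bigr).
\]
Let $Q$ be a positive rational multiple of $\nr$ and let
$\iota\colon(D_\infty,Q)\to(D_\infty,\nr)$ be an isometry. For a Schwartz--Bruhat
function $\psi$ on $\wh D$, $\wh K$ or $\wh K^\perp$ respectively, define
$\theta(\psi)$ as
\[
 y\sum_{X\in D}\psi(X)\Phi_z(\iota X),\qquad
 \sum_{a\in K}\psi(a)\Phi_z(\iota a),\qquad
 y\sum_{b\in K^\perp}\psi(b)\,\ee(Q(b)\bar z).
\]
In the second case we assume that $\iota$ preserves $K_\infty$. These series
have weights $m$, $m+1$ and $-1$. The group $\SL_2(\Z)$ acts unitarily on each
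of the three spaces of functions by the Weil representation $\rho$, and the
first action is the tensor product of the other two. For a lattice $L$ we write
$\one_L$ for the characteristic function of $\wh L$. We use three classical
facts.
\begin{itemize}
\item[(T1)] \cite[theorem 4.1]{Bor} For $\gamma\in\SL_2(\Z)$ we have
 $\theta(\rho(\gamma)\psi)|\gamma=\theta(\psi)$.
\item[(T2)] \cite[proposition 1.6]{Shintani} Let $L\subset D$ be a lattice on
 which $Q$ is integral, with dual $L^*$. Then $\Gamma_\infty$ fixes $\one_L$,
 and $\rho(\gamma)\one_L$ is a combination of the characteristic functions of
 the cosets in $L^*/L$. If $\gamma=\smat{a_\gamma}{*}{c_\gamma}{*}$ with
 $c_\gamma>0$, its value at $0$ is
 \[
  c_\gamma^{-2}\,[L^*:L]^{-1/2}\sum_{X\in L/c_\gamma L}\ee(-a_\gamma Q(X)/c_\gamma).
 \]
\item[(T3)] (Siegel--Weil, see \cite[theorem 2.1 and \S2.2]{BY}.) For $\psi$ on
 $\wh K^\perp$, the series
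 \[
  E(\sigma,\psi)=\sum_{\gamma\in\Gamma_\infty\bs\SL_2(\Z)}
  (\rho(\gamma)\psi)(0)\;y^{1+\sigma}|_{-1}\gamma
 \]
 continues meromorphically in $\sigma$, with moderate growth in $z$. It is
 regular at $\sigma=0$, and $\frac12E(0,\psi)$ is the mean value of
 $\theta(\psi\circ o_{\mathrm f})$ over
 $o\in\SO(K^\perp)(\Q)\bs\SO(K^\perp)(\A)$.
\end{itemize}
For $g,h\in G$ our kernel is
\begin{equation}\label{eq:kernel}
 \Theta(g,h;z)=y\sum_{X\in g^{-1}Dh,\ X_{\mathrm f}\in\wh R}\Phi_z(X_\infty).
\end{equation}
As a function of $(g,h)$ it lives on $Y\times Y$, and $\overline\Theta$ has
weight $m$ in $h$. It is the series $\theta(\one_L)$ for
\begin{equation}\label{eq:lattice}
 L=D\cap g_{\mathrm f}\wh Rh_{\mathrm f}^{-1},\qquad
 \iota X=g_\infty^{-1}Xh_\infty,\qquad Q=\nr\circ\,\iota .
\end{equation}

\begin{lem}\label{lem:gauss}
For the lattice \eqref{eq:lattice}, the value of $\rho(\gamma)\one_L$ at $0$ is
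\[
 \beta(\gamma)=\eta(M)M/N,\qquad\text{where }M=\gcd(c_\gamma,N).
\]
In particular $\Theta$ has weight $m$ for $\Gamma_0(N)$ in $z$.
\end{lem}

\begin{proof}
Note that $\eta(N)=1$, so we may assume $c_\gamma>0$. At every prime,
$(L_\ell,Q)$ is isometric to $R_\ell$ with a unit multiple of $\nr$. By lemma
\ref{lem:local}, $[L^*:L]=N^2$. The sum in (T2) is a product over the prime
powers $\ell^j\,\|\,c_\gamma$. The Gauss sum modulo $\ell^j$ of a unimodular
binary form is $\ell^j$ if the form is split and $(-\ell)^j$ otherwise. For
$\ell\nmid N$ there are two split planes, and the factor is $\ell^{2j}$. For
$\ell^n\,\|\,N$ and $i=\min(j,n)$, lemma \ref{lem:local} gives the factor
\[
 (\eta(\ell)\ell)^j\cdot\ell^{2i}(\eta(\ell)\ell)^{j-i}=\ell^{2j}(\eta(\ell)\ell)^i .
\]
This proves the formula. On $\Gamma_0(N)$ we get $\beta=1$, and unitarity forces
$\rho(\gamma)\one_L=\one_L$.
\end{proof}

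\subsection{The lift of the newform.}

\begin{lem}\label{lem:hecke}
For $\ell\nmid N$, applying $T_\ell$ to $\Theta$ in $h$ or in $z$ gives the same
result.
\end{lem}

\begin{proof}
The matrix $(Xh_j)_\ell$ is integral if and only if $X_\ell$ is integral and its
reduction modulo $\ell$ kills the $j$-th line of $\mathbb F_\ell^2$. The number
of such $j$ is $0$, $1$ or $1+\ell$ according as the reduction has rank $2$, $1$
or $0$. Hence, with $X$ running as in \eqref{eq:kernel},
\[
 \sum_j\Theta(g,hh_j;z)=
 y\sum_{\ell\,\mid\,\nr(X_\infty)}\Phi_z(\ell^{-1/2}X_\infty)
 +\ell y\sum_X\Phi_z(\ell^{1/2}X_\infty).
\]
Since $\Phi_z(tX)=t^m\Phi_{t^2z}(X)$ for $t>0$, the two terms are
$\sum_{j\bmod\ell}\Theta|_m\smat1j0\ell$ and $\Theta|_m\smat\ell001$.
\end{proof}

The next lemma only serves to ensure convergence. Let $\hgt(z)$ be the largest
imaginary part in the $\SL_2(\Z)$-orbit of $z$. For $h\in\SL_2(\R)$ put
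$\hgt(h)=\hgt(h\tau)$ if $\Delta=1$, and $\hgt(h)=1$ otherwise.

\begin{lem}\label{lem:growth}
For fixed $g\in\SL_2(\R)$ we have
$y^{m/2}|\Theta(g,h;z)|\ll\min(\hgt(z),\hgt(h))$.
\end{lem}

\begin{proof}
By (T1) and (T2) it is enough to bound, when $y=\hgt(z)\geq\frac12$, the sum
\[
 y\sum_X\ee(\nr(X)\,\mathrm{Re}\,z)\,\Phi_i(\sqrt y\,g^{-1}Xh)
\]
over a coset of $R$ in $R^*$. Here $\Phi_i$ is a Schwartz function vanishing at
$0$. If $\Delta>1$ we may keep $h$ in a compact set, and the sum is bounded.

Let $\Delta=1$. Modulo $R^1$ and $K^1_\infty$ we may take
$h=\gamma\smat1t01\smat{\sqrt{y'}}00{1/\sqrt{y'}}d_\tau^{-1}$, with $y'=\hgt(h)$
and $\gamma$ in a finite subset of $\SL_2(\Z)$. Regard
$\Psi(X)=\Phi_i(g^{-1}Xd_\tau^{-1})$ as a function of two columns. If $v_1,v_2$
are the columns of $X\gamma$ and $\epsilon=\sqrt{y/y'}$, then
\[
 \Phi_i(\sqrt y\,g^{-1}Xh)=\Psi\bigl(\sqrt{yy'}\,v_1,\ \epsilon(v_2+tv_1)\bigr).
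\]
The terms with $v_1\ne0$ contribute $\ll y(1+\epsilon^{-2})/(yy')\ll1$. The
others have $\nr(X)=0$ and contribute $y\sum\Psi(0,\epsilon v_2)$, with $v_2$ in
a coset of a plane lattice. The function $\Psi(0,\cdot)$ transforms by a
non-trivial character under $gK_\infty^1g^{-1}$, so its value at $0$ and its
integral vanish. Thus $\sum\Psi(0,\epsilon v_2)$ is $O(\epsilon^{-2})$ for
$\epsilon\ge1$ and, by Poisson summation, $O(1)$ for $\epsilon\le1$.
\end{proof}

\begin{pro}\label{pro:lift}
For all $g,h\in G$,
\[
 \scal{\Theta(g,h;\cdot)}{F_r}=2\,\frac{\scal FF}{\scal ff}\,
 \phi_r(g)\overline{\phi_r(h)} .
\]
\end{pro}

\begin{proof}
We may take $g,h\in\SL_2(\R)$. Let $A(z)=\int_Y\Theta(g,h;z)\phi_r(h)\,dh$. By
lemma \ref{lem:growth}, $y^{m/2}A$ is bounded, and by lemma \ref{lem:hecke},
$T_\ell A=\lambda(\ell)A$. So $A=CF_r$ for a constant $C$, by (N2).

To find $C$ we compare first Fourier terms. That of $F_r$ is
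$\ee(z)(1+O(1/y))$, by \eqref{eq:delta}. That of $A$ comes from the terms
$X=g^{-1}\gamma h$ with $\gamma\in R^1$, and unfolds to
\[
 y\int_{\SL_2(\R)}\Phi_z(h)\phi_r(gh)\,dh
 =\ee(z)\cdot y\int_{\SL_2(\R)}e^{-4\pi y\varrho}\,a^m\phi_r(gh)\,dh ,
\]
where $h=a+b$ and $\varrho=-\nr(b)=\sinh^2(\frac12\mathrm{dist}(\tau,h\tau))$.
A hyperbolic disc of radius $d$ has area $4\pi\sinh^2(d/2)$, so the image of
$dh$ under $\varrho$ is $8\pi\,d\varrho$. The continuous function
$a^m\phi_r(gh)$ is $O((1+\varrho)^{m/2})$, and it equals $\phi_r(g)$ on the
circle $\varrho=0$. As $y\to\infty$, the factor after $\ee(z)$ therefore tends
to $2\phi_r(g)$. Hence $A=2\phi_r(g)F_r$.

By the same two lemmas and (N2),
$\scal{\Theta(g,h;\cdot)}{F_r}=C'\,\overline{\phi_r(h)}$ with $C'$ independent of
$h$. Integrating against $\phi_r(h)$ gives
$C'\scal{\phi_r}{\phi_r}=\scal A{F_r}=2\phi_r(g)\scal{F_r}{F_r}$. Now apply (N1).
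\end{proof}

\subsection{The sums over CM points.}
The function $\phi_r\xi_r$ on $K_\A^\times$ factors through $\Pic(\cO)$, and
$S_r$ is the sum of its values. Let $v$ run over
$(\wh\cO\cap\wh K^\times)/\wh\cO^\times$, that is, over the invertible ideals of
$\cO$, and let $n(v)=\|v\|^{-1}$ be the norm. We shall meet the Euler product
\[
 Z(\sigma)=\sum_v\lambda(n(v))\,\xi_r(v)\,n(v)^{-\frac12-\sigma}=\prod_\ell Z_\ell(\sigma).
\]
For $\ell\nmid c$, Rankin's identity for the termwise product of two Euler
factors of degree at most $2$ gives
\[
 Z_\ell(\sigma)=L_\ell(\pi_K\otimes\xi_r,\tfrac12+\sigma)\cdot
 \begin{cases}1-\eta(\ell)\ell^{-1-2\sigma}&\text{if }\ell\nmid N,\\
 1&\text{if }\ell\mid N.\end{cases}
\]
For $\ell\mid c$ the series $Z_\ell$ converges absolutely near $\sigma=0$.
Indeed there are $O(j+1)$ ideals of norm $\ell^j$, and the Satake parameters of
$\pi_\ell$ have absolute value less than $\ell^{1/2}$. Put
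\[
 \nu_c(\xi_r)=\prod_{\ell\mid c}
 \frac{Z_\ell(0)\,L_\ell(\eta,1)}{L_\ell(\pi_K\otimes\xi_r,\frac12)} .
\]
The continuation of $Z$ then satisfies
\begin{equation}\label{eq:Z}
 Z(0)\prod_{\ell\mid N}\Bigl(1-\frac{\eta(\ell)}\ell\Bigr)
 =\nu_c(\xi_r)\,\frac{L(\pi_K\otimes\xi_r,\frac12)}{L(\eta,1)} .
\end{equation}

\begin{thm}\label{thm:abs}
For all $r\ge0$,
\[
 |S_r|^2=\frac{h_c}2\,\frac{\scal ff}{\scal FF}\,\frac{r!\,(k+r-1)!}{(4\pi)^m}\,
 \nu_c(\xi_r)\,\frac{L(\pi_K\otimes\xi_r,\frac12)}{L(\eta,1)} .
\]
\end{thm}

\begin{proof}
Give the compact group $\cC=K^\times\bs(K_\A^\times\cap G)$ volume $1$. By
proposition \ref{pro:lift},
\begin{equation}\label{eq:start}
 \frac2{h_c^2}\,\frac{\scal FF}{\scal ff}\,|S_r|^2
 =\int_\cC\int_\cC\scal{\Theta(st,t;\cdot)}{F_r}\,\xi_r(s)\,dt\,ds .
\end{equation}

\emph{The integral over $t$.} Fix $s$, and take $L,\iota,Q$ as in
\eqref{eq:lattice} with $(g,h)=(s,1)$. Write $\one_L=\sum_i\psi_i\otimes\psi_i'$
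along $\wh K\oplus\wh K^\perp$, in any way. We have
\[
 (st)^{-1}(a+b)t=s^{-1}\bigl(a+(\bar t/t)b\bigr),
\]
and by Hilbert's theorem 90, $t\mapsto\bar t/t$ maps $\cC$ onto
$\SO(K^\perp)(\Q)\bs\SO(K^\perp)(\A)$. So by (T3) and (T1),
$2\int_\cC\Theta(st,t;z)\,dt$ is the value at $\sigma=0$ of
\[
 \sum_i\theta(\psi_i)E(\sigma,\psi_i')=\sum_{\gamma\in\Gamma_\infty\bs\SL_2(\Z)}
 \Bigl(y^{1+\sigma}\,\theta\bigl((\rho(\gamma)\one_L)|_{\wh K}\bigr)\Bigr)\Big|_m\gamma .
\]
Now $L^*\cap K=L\cap K$. Indeed $R_\ell$ is self-dual for $\ell\nmid N$, and for
$\ell\mid N$ it has $\cO_\ell$ as a self-dual orthogonal summand. By (T2) and
lemma \ref{lem:gauss}, the restriction of $\rho(\gamma)\one_L$ to $\wh K$ is
therefore $\beta(\gamma)\one_{L\cap K}$. The series becomes
\[
 \sum_{\gamma\in\Gamma_\infty\bs\SL_2(\Z)}\beta(\gamma)\,(y^{1+\sigma}\theta_s)|_m\gamma,
 \qquad\theta_s=\sum_{a\in K\cap s_{\mathrm f}\wh\cO}\Phi_z(a/s_\infty).
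\]

\emph{The integral over $s$.} The product $\xi_r(s)\theta_s$ depends only on the
class of $s$ in $\Pic(\cO)$. For $a\neq0$ put $v=a/s_{\mathrm f}$. Then
$n(v)=|a/s_\infty|^2$, and $\xi_r(s)=\xi_r(s/a)$ gives
$\xi_r(s)(a/s_\infty)^m=\xi_r(\bar v)n(v)^{m/2}$. Each ideal $v$ arises from one
class $s$ and two elements $\pm a$. Replacing $v$ by $\bar v$, we get
\[
 \int_\cC\xi_r(s)\theta_s\,ds=\frac2{h_c}\,\vartheta,\qquad
 \vartheta=\sum_v\xi_r(v)\,n(v)^{m/2}\,\ee(n(v)z).
\]
So the right side of \eqref{eq:start} is $I(0)/h_c$, where $I$ is the
meromorphic continuation of
\[
 I(\sigma)=\Bigl\langle\sum_{\gamma\in\Gamma_\infty\bs\SL_2(\Z)}
 \beta(\gamma)\,(y^{1+\sigma}\vartheta)|_m\gamma,\ F_r\Bigr\rangle .
\]

\emph{Unfolding.} Let $\mathrm{Re}\,\sigma$ be large. By lemma \ref{lem:gauss}
and M\"obius inversion, $\beta$ is a linear combination of the characteristic
functions of the groups $\Gamma_0(M)$ with $M\mid N$, and the coefficient of
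$\Gamma_0(N)$ is $\beta_N=\prod_{\ell\mid N}(1-\eta(\ell)/\ell)$. A term with
$M\ne N$ gives a function of level $M$. It is orthogonal to $F_r$, because the
trace of $F$, hence of $F_r$, to level $M$ is zero. The remaining term unfolds
to
\[
 I(\sigma)=\beta_N\int_0^\infty\!\!\int_0^1
 \vartheta\,\overline{F_r}\;y^{m+\sigma-1}\,d(\mathrm{Re}\,z)\,dy .
\]
By \eqref{eq:delta} and the Leibniz rule, with $t=4\pi ny$,
\[
 \ee(nz)\,\overline{\delta^r\ee(nz)}
 =(-n)^r\,t^{1-k-r}\,\frac{d^r}{dt^r}\bigl(t^{k+r-1}e^{-t}\bigr).
\]
After $r$ integrations by parts, the integral of this against $y^{m+\sigma-1}dy$
is
\[
 n^r(4\pi n)^{-m-\sigma}(\sigma+1)\cdots(\sigma+r)\,\Gamma(k+r+\sigma).
\]
The total exponent of $n$ is $\frac m2+\frac{k-1}2+r-m-\sigma=-\frac12-\sigma$.
Thus
\[
 I(\sigma)=(4\pi)^{-m-\sigma}(\sigma+1)\cdots(\sigma+r)\,\Gamma(k+r+\sigma)\,
 \beta_NZ(\sigma).
\]
Set $\sigma=0$ and use \eqref{eq:Z} and \eqref{eq:start}.
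\end{proof}

It remains to remove the absolute value.

\begin{lem}\label{lem:phase}
There is a constant $\varepsilon$ with $|\varepsilon|=1$, independent of $r$,
$\chi$ and $\xi$, such that
$S_r=(-1)^{\kappa+r}\varepsilon\,\xi_r(s_\tau)\,\overline{S_r}$.
\end{lem}

\begin{proof}
Put $\phi^*(g)=\overline{\phi(gu_\A)}$. By lemma \ref{lem:local} this is an
operation on functions on $Y$. It preserves the weight, the norm and the
eigenvalues $\lambda(\ell)$. By (N2), $\phi_0=(-1)^\kappa\varepsilon\phi_0^*$
with $|\varepsilon|=1$. Since $u_\infty X_\tau u_\infty^{-1}=-\overline{X_\tau}$,
(N1) gives $\phi_r=(-1)^{\kappa+r}\varepsilon\phi_r^*$.

For $s\in K_\A^\times$ we have $su_\A=us'$ with $s'=\bar s/\bar s_\tau$. As
$u\in D^\times$, it follows that
$\phi_r^*(s)\xi_r(s)=\xi_r(s_\tau)\,\overline{\phi_r(s')\xi_r(s')}$. Sum over
$\Pic(\cO)$, which is permuted by $s\mapsto s'$.
\end{proof}

\section{$p$-adic interpolation}

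\subsection{The measure and its moments.}
Represent the classes of $\Pic(\cO)$ by ideles $s$ with component $1$ at infinity
and at the primes dividing $pc$. On such ideles $\xi$ agrees with its $p$-adic
avatar. The numbers $\chi(s)$, $\xi(s)$ and $\|s\|$ are algebraic $p$-adic units,
since the ideal of $s^{h_c}$ is generated by an element of $K^\times$ prime to
$p$. Enlarge $\Lambda$ so that it contains them. Let $\cO_\xi$ be the ring of
integers of the field generated over $\Q_p$ by the values of the avatar of $\xi$.

By strong approximation there is $\gamma_s\in R_{(p)}^+$ with
$\gamma_ss_{\mathrm f}\in\wh R^\times$. Using the measures of theorem
\ref{thm:moments}, define a $\Lambda$-valued measure $\mu=\mu(f,x;\chi,\xi)$ on
$\cO_\xi$ by
\begin{equation}\label{eq:mu}
 \int_{\cO_\xi}\varphi\,d\mu=\sum_s\xi_0(s)\int_{\Z_p}
 \varphi\bigl(\xi(s)\|s\|^{-1}\zeta\bigr)\,d\mu_{\gamma_s}(\zeta).
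\end{equation}
Finally put
\[
 \varpi=\varepsilon\,\scal ff/\scal FF,\qquad
 \nu(\xi_r,\tau)=\xi_r(s_\tau)\,\nu_c(\xi_r).
\]

\begin{thm}\label{thm:main}
Let $N$, $\pi$, $K$, $c$, $p$, $\chi$ and $\xi$ be as in the Notations and
Conventions. Let $x$ be any CM point of type $K$ and conductor $c$, represented
by $\tau$, with periods $\Omega_\infty$ and $\Omega_p$. Then for all $r\ge0$
\[
 \Omega_p^{-4(\kappa+r)}\Bigl(\int\zeta^r\,d\mu(f,x;\chi,\xi)\Bigr)^2
 =\frac{\varpi h_c}2\,
 \frac{(-1)^{\kappa+r}\,r!\,(2\kappa+r-1)!}
      {(4\pi y_\tau)^{2(\kappa+r)}\,\Omega_\infty^{4(\kappa+r)}}\,
 \nu(\xi_r,\tau)\,\frac{L(\pi_K\otimes\xi_r,\frac12)}{L(\eta,1)} .
\]
The measure is supported on $\Z_p$ if the avatar of $\xi$ takes values in $\Q_p$.
The same holds if it takes values in a totally ramified extension of $\Q_p$ and
$p\nmid h_c$. In every case, a measure on $\Z_p$ with the same moments as $\mu$
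is equal to $\mu$.
\end{thm}

\begin{proof}
We have $\phi_r(s)=\phi_r(\gamma_ss)=y_\tau^{m/2}\delta^r(f|_k\gamma_s)(\tau)$.
So \eqref{eq:mu} and theorem \ref{thm:moments} give
\begin{equation}\label{eq:mom}
 \Omega_p^{-m}\int\zeta^r\,d\mu=\Omega_\infty^{-m}\,y_\tau^{-m/2}\,S_r .
\end{equation}
Square this identity and apply lemma \ref{lem:phase} and theorem \ref{thm:abs}.

By \eqref{eq:mu}, $\mu$ is supported on $\Z_p$ as soon as all the $\xi(s)$ lie in
$\Z_p^\times$. We always have $\xi(s)^{h_c}\in K^\times\subset\Q_p^\times$. If
$\cO_\xi$ is totally ramified, then $\cO_\xi^\times/\Z_p^\times$ is a pro-$p$
group, so $p\nmid h_c$ implies $\xi(s)\in\Z_p^\times$. The last assertion holds
because polynomials are dense in the continuous functions on the compact set
$\cO_\xi$ \cite{Kap}.
\end{proof}

\subsection{Comparison with the original statement.}
Numbers refer to the arXiv text of \cite{Mori}. The measure considered there
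(theorem 4.11) is the one with moments \eqref{eq:mom}. By the last assertion of
theorem \ref{thm:main} it coincides with $\mu$ whenever it exists.

\begin{rem}\label{rem:constants}
The formula printed in \cite[theorem 4.21]{Mori} differs from ours as follows.
\begin{enumerate}
\item The square on the left is missing, and $\chi$ and $\xi$ are interchanged in
 the definition of $\xi_r$. Both are correct at the end of the proof given there.
\item It has $(2\kappa+r)!$ for $(2\kappa+r-1)!$, although lemma 4.20 there gives
 $\Gamma(2\kappa+r)$ at the centre. It also has $4^{2\kappa+3r}$ for
 $4^{2\kappa+2r}$. The extra $4^r$ comes from the recursion for the operator
 $A_2$ in that proof. Each of the four second order terms of $A_2$ contributes
 $4\pi^2$ to the top coefficient, which is thus $16\pi^2$ and not $4\pi^2$.
\item The factors independent of $r$ are distributed there between an explicit
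 constant, the terms of $\nu$ at $N$, and a ratio of Petersson norms whose
 normalization is not specified. Here they are collected in $\varpi h_c/2$. The
 character values in Mori's $\nu$ correspond to $\xi_r(s_\tau)$. The factors at
 $\ell\mid c$ and at $\ell^2\mid N$, left implicit there, are determined here.
\end{enumerate}
\end{rem}

\begin{rem}\label{rem:support}
In \cite{Mori} the measure is asserted to live on $\Z_p$ whenever $\cO_\xi$ is
totally ramified. This can fail when $p\mid h_c$. Take $N=1$, $\kappa=6$,
$K=\Q(\sqrt{-11})$, $c=2$ and $p=3$, so that $h_c=3$. Let $\xi'$ be the
unramified character with archimedean component $z^2$; its values on finite
ideles lie in $K\subset\Q_3$. Let $\chi=\xi'^{\,6}$, and let $\xi$ be the product
of $\xi'$ and a cubic character of $\Pic(\cO)$. Then $\cO_\xi=\Z_3[\zeta_3]$ is
totally ramified.

The three terms of \eqref{eq:mu} are supported on $\Z_3$, $\zeta_3\Z_3$ and
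$\zeta_3^2\Z_3$, which meet only at $0$. None of them is concentrated at $0$.
Otherwise theorem \ref{thm:moments} and lemma \ref{lem:taylor} would make
$f|_k\gamma_s$ a non-zero multiple of $(1-w)^k$. Then
$y^\kappa\bigl|f|_k\gamma_s\bigr|$ would be a multiple of $(1-|w|^2)^\kappa$,
which attains its maximum only at $\tau$, and this is impossible for a modular
form. So $\mu$ is not supported on any single line over $\Z_3$, and no measure on
$\Z_3$ has the moments \eqref{eq:mom}, whatever the choice of $x$ and of the
periods.
\end{rem}

\end{document}
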